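\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}{Problem}

\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\ttt}{{\mathbf t}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\A}{{\mathcal A}}

\begin{document}

\title{Max-norm Permutation Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P(n,d)$ be the largest number of permutations of $\{1,\dots,n\}$ any two of which differ by at least $d$ in some position. Such codes were introduced to correct errors of limited magnitude, and the known bounds on $P(n,\delta n)$ have been exponentially far apart since 2010. We determine the optimal rate $\lim \frac1n\log_2P(n,\delta n)$ for every $\delta\in(0,1]$: it equals $\log_2 q$ at $\delta=1/q$ for each positive integer $q$, and it is linear between consecutive points of this form. More precisely, we find $P(n,d)$ up to a polynomial factor when $d$ is linear in $n$, and up to a factor $e^{o(n)}$ whenever $d\to\infty$. We do the same for the largest anticodes, and we prove that $P(2d,d)=\binom{2d}{d}$ for all $d$.
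\end{abstract}

\section{Introduction}

A basic question of coding theory asks how many words of length $n$ can be chosen so that any two of them are at distance at least $\delta n$. The exponential growth rate of this number is known for very few metrics. For binary words with the Hamming distance, for example, it is a famous open problem. The version in which the words are permutations has received much attention since Jiang, Mateescu, Schwartz, and Bruck \cite{JMSB} proposed to store data in flash memories as the relative order of charge levels. Two metrics arise in this setting. For the Kendall distance, the asymptotic problem was solved by Barg and Mazumdar \cite{BM}. The other one is the max-norm distance, also called the Chebyshev or infinity metric, which models errors that change each rank by a limited amount. We need a few definitions to describe what is known about it.

Write $[n]=\{1,\dots,n\}$, and let $\R^n_\infty$ be the space $\R^n$ with the norm $\|\x\|_\infty=\max_i|x_i|$. A subset of $\R^n_\infty$ is {\it $d$-separated} if any two of its points are at distance at least $d$. We identify a permutation $\pi\in S_n$ with the point $(\pi(1),\dots,\pi(n))\in\R^n_\infty$. A $d$-separated subset of $S_n$ is called an {\it $(n,d)$-code}, and $P(n,d)$ denotes the largest size of such a code. Throughout the paper, $1\le d\le n$ are integers, and $q$ and $r$ are defined by
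\begin{equation}\label{eq qr}
n=qd+r,\qquad 0\le r<d.
\end{equation}

The study of $P(n,d)$ was started independently by Kl\o ve, Lin, Tsai, and Tzeng \cite{KLTT} and by Tamo and Schwartz \cite{TS}. Both papers contain the lower bound below, which counts the permutations with $\pi(i)\equiv i \pmod d$ for all $i$. The upper bound is from \cite{TS}.

\begin{Theorem}[Kl\o ve--Lin--Tsai--Tzeng \cite{KLTT}, Tamo--Schwartz \cite{TS}]\label{th old}
For all $1\le d\le n$, we have
\[
\big((q+1)!\big)^r\,(q!)^{d-r}\le P(n,d)\le \frac{n!}{(d!)^q\,r!}.
\]
\end{Theorem}

For $d=n/q$ with $q$ fixed, these bounds place the {\it rate} $\frac1n\log_2P(n,d)$ between $\frac1q\log_2q!$ and $\log_2q$. Thus already for $d=n/2$ they differ by a factor of two. Tamo and Schwartz also refined the upper bound for $r\ne0$, obtaining in particular the rate bound $2-2\delta$ for $d=\delta n\ge n/2$, and they continued this line in \cite{ST}. The Gilbert--Varshamov and sphere-packing bounds depend on the volume of balls in $S_n$, which was estimated by Schwartz and Vontobel \cite{SV}. Yehezkeally and Schwartz \cite{YS} constructed codes whose rate exceeds the one in Theorem~\ref{th old}. Bereg, Haghpanah, Malouf, and Sudborough \cite{BHMS} proved that $P(n,2)=n!/2^{\lfloor n/2\rfloor}$ and improved many bounds for small parameters. Such bounds carry over to large $n$ through the inequality $P(kn,kd)\ge P(n,d)^k$ from \cite{KLTT}. In spite of this work, the optimal rate was, as far as we know, not determined for any $\delta\in(0,1)$.

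We determine it for all $\delta$. Our starting point is an idea from the max-norm Ramsey theory of Frankl, Kupavskii, and Sagdeev \cite{FKS}. They order $\R^n_\infty$ along its last coordinate, observe that chains behave as subsets of a line while antichains behave as subsets of $\R_\infty^{n-1}$, and deduce from Dilworth's theorem that the relevant independence number of a grid $X^n$ is the $n$-th power of that of $X$. (For other uses of this order see \cite{BW,GKS,Swan}.) The set $S_n$ is not a grid. However, a product weight on $[n]^n$ is constant on $S_n$, and we show that for a suitable weight the reduction to dimension one loses almost nothing.

\section{New results}

Our results are of three kinds. We first give the asymptotics of $P(n,d)$, then an exact value and its consequence for large distances, and then the asymptotics for the dual problem on anticodes.

\subsection{The optimal rate}

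Define a function $F$ on $(0,1]$ as follows. For $q\in\N$ and $\frac1{q+1}\le\delta\le\frac1q$, put
\[
F(\delta)=(q+1)(1-q\delta)\log_2(q+1)+q\big((q+1)\delta-1\big)\log_2q.
\]
In other words, $F$ is the piecewise linear function that interpolates $\log_2(1/\delta)$ at the points $1,\frac12,\frac13,\dots$. For example, $F(\delta)=2-2\delta$ on $[\frac12,1]$.

\begin{Theorem}\label{th rate}
Let $0<\delta\le1$ and $d=(\delta+o(1))n$. Then, as $n\to\infty$, we have
\[
P(n,d)=2^{(F(\delta)+o(1))n}.
\]
\end{Theorem}

For $\delta=1/q$ and for $\delta\ge1/2$, the upper bound here is that of Tamo and Schwartz, and what is new is that it is attained. For the other values of $\delta$, both bounds appear to be new. Note that the upper bound of Theorem~\ref{th old} gives the entropy of the vector $(\delta,\dots,\delta,1-q\delta)$. This is a strictly concave function of $\delta$ on $[\frac1{q+1},\frac1q]$ that agrees with $F$ at the endpoints, so it exceeds $F$ in between.

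We deduce Theorem~\ref{th rate} from a non-asymptotic estimate. With $q$ and $r$ as in \eqref{eq qr}, set
\[
U(n,d)=(q+1)^{(q+1)r}\,q^{q(d-r)}.
\]
Since $r=n-qd$ and $d-r=(q+1)d-n$, we have $U(n,d)=2^{F(d/n)n}$.

\begin{Theorem}\label{th poly}
For all $1\le d\le n$, we have
\[
(d+1)^{-(q+2)^2}\,U(n,d)\le P(n,d)\le U(n,d).
\]
\end{Theorem}

If $d=(\delta+o(1))n$ with $\delta>0$, then $q$ is bounded and the two sides differ by a factor polynomial in $n$. As $F$ is continuous, Theorem~\ref{th rate} follows. The codes behind the lower bound are explicit, and they can be decoded in one pass from left to right.

The lower bound of Theorem~\ref{th poly} becomes weak when $d$ is much smaller than $n$. The next result shows that $U(n,d)$ remains the right answer in this range too.

\begin{Theorem}\label{th uniform}
There is an absolute constant $C$ such that for all $2\le d\le n$, we have
\[
P(n,d)\ge U(n,d)\exp\Big(-\frac{C\,n\ln d}{\sqrt d}\Big).
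\]
In particular, $P(n,d)=U(n,d)\,e^{o(n)}$ whenever $d\to\infty$, however slowly.
\end{Theorem}

For fixed $d$ we have $U(n,d)^{1/n}\sim n/d$ as $n\to\infty$. Hence all limit points of the sequence $(P(n,d)/n!)^{1/n}$ are of the form $\frac ed\big(1+O(\frac{\ln d}{\sqrt d})\big)$. For comparison, the lower bound of Theorem~\ref{th old} gives $1/d$, and the Gilbert--Varshamov bound gives about $e/(2d)$.

\subsection{Large distances}

When $n=2d$, we can remove the polynomial error altogether.

\begin{Theorem}\label{th exact}
For all $d\in\N$, we have $P(2d,d)=\binom{2d}{d}$.
\end{Theorem}

Only the lower bound needs an argument. Theorem~\ref{th old} gives $2^d$ in this case. As a consequence, we find $P(n,d)$ up to a factor $O(\sqrt{n-d})$ in the whole range $n/2\le d<n$.

\begin{Corollary}\label{cor large}
For all $s\in\N$ and $n\ge2s$, we have $\binom{2s}{s}\le P(n,n-s)\le4^s$.
\end{Corollary}

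\subsection{Anticodes}

An {\it $(n,d)$-anticode} is a subset of $S_n$ in which all distances are less than $d$. Let $A(n,d)$ be the largest size of such a set. Equivalently, $A(n,d)$ is the largest permanent of an $n\times n$ zero-one matrix in which the ones of each row occupy $d$ consecutive places. Schwartz and Tamo \cite{ST} found the optimal anticodes for $d\ge n/2$, and for smaller $d$ they obtained partial information on their structure. We find the size asymptotically.

\begin{Theorem}\label{th anticode}
For all $1\le d\le n$, we have
\[
\frac{n!}{U(n,d)}\le A(n,d)\le\frac{n!}{P(n,d)}.
\]
Consequently, $A(n,d)$ equals $n!/U(n,d)$ up to a polynomial factor if $d\ge\delta n$ for a fixed $\delta>0$, and up to a factor $e^{o(n)}$ if $d\to\infty$.
\end{Theorem}

The second inequality is the standard code--anticode bound. The theorem says that this bound is asymptotically tight for permutations with the max-norm.

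\vspace{5mm}

Section~\ref{sec prelim} contains a weighted form of the reduction to dimension one, together with some counting estimates. We apply the reduction in Section~\ref{sec upper} to get the upper bound of Theorem~\ref{th poly} and Theorem~\ref{th anticode}. The matching codes are built in Section~\ref{sec lower}, which completes the proofs of Theorems~\ref{th rate}--\ref{th uniform}. Section~\ref{sec exact} is devoted to large distances, and Section~\ref{sec concl} to remarks and open problems.

\section{Preliminaries}\label{sec prelim}

\subsection{Weighted posets}

The argument of \cite{FKS} uses the fact that the size of a finite poset is at most its length times its width. We need the following weighted form of the decomposition into antichains (Mirsky's dual \cite{Mirsky} of Dilworth's theorem \cite{Dilworth}). It is well known, and we include the short proof. The weight of a set is the sum of the weights of its elements.

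\begin{Lemma}\label{lem layers}
Let $(V,\prec)$ be a finite poset with weights $\omega:V\to\R_{>0}$, in which every chain has weight at most $L$. Then there are half-open intervals $I_v\subset[0,L)$, $v\in V$, such that $I_v$ has length $\omega(v)$ and $I_u\cap I_v=\emptyset$ whenever $u\prec v$.
\end{Lemma}

\begin{proof}
Let $H(v)$ be the largest weight of a chain with top element $v$, and put $I_v=[H(v)-\omega(v),H(v))$. Since $\omega(v)\le H(v)\le L$, this interval lies in $[0,L)$. If $u\prec v$, then $v$ extends any chain with top element $u$, and so $H(u)\le H(v)-\omega(v)$.
\end{proof}

\subsection{Separated subsets of Cartesian powers}

Fix $d>0$ and a finite set $V\subset\R$ with weights $\omega:V\to\R_{>0}$. For $\x\in V^m$, put $\omega(\x)=\omega(x_1)\cdots\omega(x_m)$. Let $\alpha_\omega(V^m)$ be the largest weight of a $d$-separated subset of $V^m\subset\R^m_\infty$. We order $V$ by
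\begin{equation}\label{eq order}
u\prec v \quad\text{if and only if}\quad v-u\ge d.
\end{equation}
The chains of this poset are exactly the $d$-separated subsets of $V$. The next statement is a weighted analogue, for separated sets, of the product formula for baton-free sets in \cite{FKS}, and it is proved by the same induction.

\begin{Proposition}\label{prop power}
For all $m\in\N$, we have $\alpha_\omega(V^m)=\alpha_\omega(V)^m$.
\end{Proposition}

\begin{proof}
Put $L=\alpha_\omega(V)$. The $m$-th power of a heaviest chain is $d$-separated and has weight $L^m$. For the opposite inequality we use induction on $m$, the case $m=1$ being the definition of $L$.

Let $m\ge2$, and let $X\subset V^m$ be $d$-separated. Take the intervals $I_v$ from Lemma~\ref{lem layers}, and for $t\in[0,L)$ consider the layer $X_t=\{\x\in X:t\in I_{x_m}\}$. The last coordinates of any two points of $X_t$ differ by less than $d$. Therefore the map $\x\mapsto\x'=(x_1,\dots,x_{m-1})$ is injective on $X_t$, and its image is $d$-separated. By induction, $\sum_{\x\in X_t}\omega(\x')\le L^{m-1}$. Integrating over $t$, we get
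\[
\sum_{\x\in X}\omega(\x)=\sum_{\x\in X}\omega(\x')\,|I_{x_m}|=\int_0^L\sum_{\x\in X_t}\omega(\x')\,dt\le L^m. \qedhere
\]
\end{proof}

In the language of information theory, this is Shannon's fractional packing bound \cite{Shannon} with weights. That such bounds are sharp for perfect graphs is a theme of the theory of graph entropy \cite{CKLMS}.

\subsection{Balanced words and ballot words}

Let $c,w\in\N$. A word of length $cw$ over the alphabet $\{0,1,\dots,c-1\}$ is {\it balanced} if each letter occurs exactly $w$ times. A balanced word is a {\it ballot word} if, in each of its prefixes and for each $j<c-1$, the letter $j+1$ occurs at least as often as the letter $j$. Let $M(c,w)$ and $B(c,w)$ be the numbers of balanced words and of ballot words, respectively.

\begin{Lemma}\label{lem count}
For all $c,w\in\N$, we have
\[
M(c,w)\ge c^{cw}(w+1)^{-3c/2}\qquad\text{and}\qquad B(c,w)\ge c^{cw}(w+1)^{-c(c+2)/2}.
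\]
\end{Lemma}

\begin{proof}
We have $M(c,w)=(cw)!/(w!)^c$. The estimates $(cw)!\ge(cw/e)^{cw}$ and $w!\le e\sqrt w\,(w/e)^w$ give $M(c,w)\ge c^{cw}(e\sqrt w)^{-c}$. The first bound follows because $e^2w\le(w+1)^3$ for $w\ge1$.

Listing the positions of each letter in a row, starting with the letter $c-1$, is a bijection between ballot words and standard Young tableaux with $c$ rows of length $w$. By the hook length formula \cite{FRT}, the number of these tableaux is
\[
B(c,w)=(cw)!\prod_{i=0}^{c-1}\frac{i!}{(w+i)!}=M(c,w)\prod_{i=0}^{c-1}\binom{w+i}{i}^{-1}.
\]
Since $\binom{w+i}{i}\le(w+1)^i$, the last product is at least $(w+1)^{-c(c-1)/2}$. This gives the second bound.
\end{proof}

\section{The upper bound and anticodes: proof of Theorem~\ref{th anticode}}\label{sec upper}

We apply Proposition~\ref{prop power} to $V=[n]$. The residue classes modulo $d$ partition $[n]$ into chains of the order \eqref{eq order}. The classes of $1,\dots,r$ have $q+1$ elements each, and the classes of $r+1,\dots,d$ have $q$ elements each. We give every class total weight one and spread it evenly:
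\[
\omega(v)=\begin{cases}\frac1{q+1}&\text{if $v$ is congruent modulo $d$ to one of } 1,\dots,r,\\[2pt] \frac1q&\text{otherwise.}\end{cases}
\]
A permutation uses each value exactly once, and hence
\begin{equation}\label{eq weight}
\omega(\pi)=\prod_{v\in[n]}\omega(v)=\frac1{U(n,d)}\qquad\text{for all }\pi\in S_n.
\end{equation}
The one-dimensional problem for this weight is easy.

\begin{Lemma}\label{lem line}
We have $\alpha_\omega([n])=1$.
\end{Lemma}

\begin{proof}
A residue class has weight $1$. Let $v_0<v_1<\dots<v_k$ be any $d$-separated subset of $[n]$. Then $1+kd\le n$, and so $k\le q$. If $k<q$, then the set has at most $q$ elements, each of weight at most $1/q$. If $k=q$, then for every $j$ we have
\[
1+jd\le v_j\le n-(q-j)d=r+jd.
\]
Thus each of the $q+1$ elements has weight $1/(q+1)$.
\end{proof}

\begin{Corollary}\label{cor upper}
For all $1\le d\le n$, we have $P(n,d)\le U(n,d)$.
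\end{Corollary}

\begin{proof}
An $(n,d)$-code $\C$ is a $d$-separated subset of $[n]^n$. Its weight is $|\C|/U(n,d)$ by \eqref{eq weight}, and it is at most $1$ by Proposition~\ref{prop power} and Lemma~\ref{lem line}.
\end{proof}

The layers used in this argument also produce large anticodes.

\begin{proof}[Proof of Theorem~\ref{th anticode}]
Lemmas~\ref{lem layers} and~\ref{lem line} give intervals $I_v\subset[0,1)$, $v\in[n]$, of lengths $\omega(v)$, such that $I_u\cap I_v=\emptyset$ whenever $|u-v|\ge d$. For $\ttt\in[0,1)^n$, put
\[
\A_\ttt=\{\pi\in S_n: t_i\in I_{\pi(i)}\text{ for all }i\in[n]\}.
\]
If $\pi,\sigma\in\A_\ttt$, then $I_{\pi(i)}$ meets $I_{\sigma(i)}$ for every $i$, and so $\|\pi-\sigma\|_\infty<d$. Hence $\A_\ttt$ is an anticode. For a uniformly random $\ttt$, each permutation belongs to $\A_\ttt$ with probability $1/U(n,d)$, by \eqref{eq weight}. Therefore $|\A_\ttt|\ge n!/U(n,d)$ for some $\ttt$.

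Now let $\C$ be a code and $\A$ an anticode. For $\tau\in S_n$, the map $\pi\mapsto\pi\circ\tau$ permutes the coordinates and thus preserves distances. So $\C$ meets $\A\circ\tau$ in at most one point. Summing over $\tau$, we get $|\C||\A|\le n!$.

The last assertion of the theorem follows from the lower bounds in Theorems~\ref{th poly} and~\ref{th uniform}, which we prove next.
\end{proof}

\section{Constructions: proofs of Theorems~\ref{th poly} and~\ref{th uniform}}\label{sec lower}

Equality in Proposition~\ref{prop power} holds for products of residue classes. These products contain few permutations, because a typical point repeats each value many times. Our plan is to start with a typical point and to move the repeated values up to vacant places nearby, in such a way that the separation survives. This is close in spirit to the head-moving argument of \cite{FKS}. The unmoved words are the frequency permutation arrays of Shieh and Tsai \cite{ShT}.

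\subsection{Spreading repeated letters}

An {\it arrangement} of a finite set $V\subset\Z$ is a point of $\R^{|V|}_\infty$ whose coordinates list each element of $V$ once. We will use the following obvious fact.

\begin{Lemma}\label{lem concat}
Suppose that $[n]$ is partitioned into sets $V_1,\dots,V_k$, and that $\C_j$ is a $d$-separated set of arrangements of $V_j$ for each $j$. Then $\C_1\times\dots\times\C_k$ is an $(n,d)$-code.
\end{Lemma}

Let $c,w,D\in\N$ with $w\le D$, and let $b\ge0$ be an integer. Put
\[
V(c,w,D,b)=\{b+jD+k:\ 0\le j<c,\ 1\le k\le w\}.
\]
This set consists of $c$ disjoint blocks of $w$ consecutive integers. For a balanced word $\uu=(u_1,\dots,u_{cw})$, define $\varphi(\uu)$ by replacing the $k$-th occurrence of the letter $j$ with $b+jD+k$, for all $j$ and $k$. Clearly, $\varphi(\uu)$ is an arrangement of $V(c,w,D,b)$.

\begin{Proposition}\label{prop spread}
If $\uu\ne\uu'$ are balanced words, then $\|\varphi(\uu)-\varphi(\uu')\|_\infty\ge D-w+1$. If both of them are ballot words, then $\|\varphi(\uu)-\varphi(\uu')\|_\infty\ge D$.
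\end{Proposition}

\begin{proof}
Let $i$ be the first position where the words differ, and assume that $u_i=j<j'=u'_i$. Let $N_j$ and $N_{j'}$ be the numbers of occurrences of $j$ and $j'$ in the common prefix of length $i-1$. Then
\[
\varphi(\uu')_i-\varphi(\uu)_i=(j'-j)D+N_{j'}-N_j.
\]
In general, $N_{j'}\ge0$ and $N_j\le w-1$, which gives the first bound. For ballot words, $N_{j'}\ge N_j$, which gives the second.
\end{proof}

The proof also shows how to decode the image of the ballot words. Once a prefix is known, the candidates $b+jD+N_j+1$ for the next entry are pairwise at least $D$ apart. If every entry is received with an error of less than $D/2$, then it suffices to choose the nearest candidate at each step.

\subsection{Proof of Theorem~\ref{th poly}}

The upper bound is Corollary~\ref{cor upper}. For the lower bound, we group the long residue classes together and the short ones together:
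\[
[n]=V(q+1,r,d,0)\sqcup V(q,d-r,d,r).
\]
If $r=0$, then the first part is absent, and we set $B(q+1,0)=1$. On each part we take the images of all ballot words. They are $d$-separated by Proposition~\ref{prop spread}. Lemmas~\ref{lem concat} and~\ref{lem count} now yield
\[
P(n,d)\ge B(q+1,r)\,B(q,d-r)\ge (q+1)^{(q+1)r}q^{q(d-r)}\,(d+1)^{-\frac{(q+1)(q+3)+q(q+2)}2}.
\]
Since $\frac12\big((q+1)(q+3)+q(q+2)\big)=q^2+3q+\frac32\le(q+2)^2$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{th uniform}}

All implied constants in this proof are absolute. The lower bound of Theorem~\ref{th old} and the inequality $c!\ge(c/e)^c$ give $P(n,d)\ge U(n,d)e^{-n}$. This settles the range $2\le d<100$, so we assume that $d\ge100$.

Suppose first that $q\le\sqrt d$. Then
\[
(q+2)^2\ln(d+1)\le18q^2\ln d\le18q\sqrt d\,\ln d\le\frac{18\,n\ln d}{\sqrt d},
\]
and Theorem~\ref{th poly} gives the required bound.

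Now suppose that $q>\sqrt d$. Here the ballot condition is too restrictive, so we drop it and compensate by using short blocks and a slightly larger period. Put $w=\lceil\sqrt d\,\rceil$, let $D$ be the least multiple of $w$ with $D\ge d+w$, and put $Q=\lfloor n/D\rfloor$. Then $D\le2d$ and $D=d\,(1+O(d^{-1/2}))$. Since $n/d>\sqrt d\ge10$, we also have
\begin{equation}\label{eq Q}
1\le Q\le\frac nd\qquad\text{and}\qquad\frac{q+1}{Q}=1+O(d^{-1/2}).
\end{equation}

The $D/w$ sets $V(Q,w,D,b)$ with $b=0,w,2w,\dots,D-w$ partition $[QD]$. On each of them we take the images of all balanced words. These are $d$-separated by Proposition~\ref{prop spread}, because $D-w+1>d$. We regard the remaining values $QD+1,\dots,n$ as parts of size one. By Lemmas~\ref{lem concat} and~\ref{lem count},
\[
\ln P(n,d)\ge\frac Dw\ln M(Q,w)\ge QD\ln Q-\frac{3QD}{2w}\ln(w+1)\ge n\ln Q-D\ln Q-O\Big(\frac{n\ln d}{\sqrt d}\Big),
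\]
where the last step uses $n-D<QD\le n$. The function $(\ln x)/x$ decreases for $x\ge e$, and therefore
\[
D\ln Q\le2d\ln\frac nd=2n\,\frac{\ln(n/d)}{n/d}\le\frac{n\ln d}{\sqrt d}.
\]
Finally, $\ln U(n,d)\le n\ln(q+1)=n\ln Q+O(n/\sqrt d)$ by \eqref{eq Q}. The last three estimates together give $\ln P(n,d)\ge\ln U(n,d)-O(n\ln d/\sqrt d)$. \qed

\section{Large distances: proof of Theorem~\ref{th exact}}\label{sec exact}

Call the values $1,\dots,d$ {\it low} and the values $d+1,\dots,2d$ {\it high}. Two permutations of $[2d]$ that have their low values in the same set of positions are at distance less than $d$. Hence $P(2d,d)\le\binom{2d}d$. To attain this bound, we must choose one permutation for every possible set of positions. Numbering the occurrences of each letter from left to right, as in Section~\ref{sec lower}, is guaranteed to work only for ballot words. We will instead draw the word as a walk and number its steps from the bottom to the top. Sorting the steps of a walk by height is the idea behind the sweep maps of Armstrong, Loehr, and Warrington \cite{ALW}. For our purpose, ties must be broken in opposite ways for the two kinds of steps.

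Let $\uu\in\{-1,1\}^{2d}$ have sum zero. Put $h_0=0$ and $h_i=u_1+\dots+u_i$, and call
\[
\ell_i=\tfrac12(h_{i-1}+h_i)\in\Z+\tfrac12
\]
the {\it level} of the $i$-th step. For $i\in[2d]$, define
\begin{align*}
L_i(\uu)&=\{j\in[2d]:\ \ell_j<\ell_i,\ \text{ or }\ \ell_j=\ell_i\text{ and }j\le i\},\\
R_i(\uu)&=\{j\in[2d]:\ \ell_j<\ell_i,\ \text{ or }\ \ell_j=\ell_i\text{ and }j\ge i\},
\end{align*}
and set
\[
\pi_\uu(i)=\begin{cases}\big\lceil |L_i(\uu)|/2\big\rceil&\text{if }u_i=-1,\\[3pt] d+\big\lceil |R_i(\uu)|/2\big\rceil&\text{if }u_i=1.\end{cases}
\]
For instance, for $d=2$ this rule produces $3421$, $4132$, $4213$, $1342$, $1423$, and $2134$.

\begin{Lemma}\label{lem perm}
The map $\pi_\uu$ is a permutation of $[2d]$.
\end{Lemma}

\begin{proof}
The number $|L_i(\uu)|$ is the place of $i$ in the list of all steps sorted by level, with each level read from left to right. The walk is closed, so it crosses each level an even number of times, alternately upwards and downwards. Thus, for each $k\in[d]$, the steps in places $2k-1$ and $2k$ of the list are consecutive crossings of the same level, and exactly one of them goes down. Consequently, the steps with $u_i=-1$ receive each low value exactly once. The same argument, with each level read from right to left, shows that the steps with $u_i=1$ receive each high value exactly once.
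\end{proof}

The following proposition finishes the proof of Theorem~\ref{th exact}.

\begin{Proposition}\label{prop sweep}
If $\uu,\uu'\in\{-1,1\}^{2d}$ are distinct and have sum zero, then $\|\pi_\uu-\pi_{\uu'}\|_\infty\ge d$.
\end{Proposition}

\begin{proof}
Denote the heights and levels of $\uu'$ by $h'_j$ and $\ell'_j$. Exchanging the two words if necessary, we may assume that $K=\max_j(h'_j-h_j)$ is positive. Let $i\ge1$ be the least index at which this maximum is attained. The differences $h'_j-h_j$ are even and change by at most $2$ at each step. Hence $u_i=-1$ and $u'_i=1$, and $h'_j-h_j\le K-2$ for all $0\le j<i$, with equality for $j=i-1$. It follows that
\[
\ell'_i=\ell_i+K-1,\qquad \ell'_j\le\ell_j+K-2\ \text{ for }j<i,\qquad \ell'_j\le\ell_j+K\ \text{ for }j>i.
\]

We claim that $L_i(\uu)\subset R_i(\uu')$. Both sets contain $i$, so let $j\in L_i(\uu)$ with $j\ne i$. If $j<i$, then $\ell_j\le\ell_i$, and so $\ell'_j\le\ell_i+K-2<\ell'_i$. If $j>i$, then $\ell_j\le\ell_i-1$, and so $\ell'_j\le\ell_i+K-1=\ell'_i$. In both cases $j\in R_i(\uu')$, as claimed. Therefore
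\[
\pi_{\uu'}(i)-\pi_\uu(i)=d+\big\lceil|R_i(\uu')|/2\big\rceil-\big\lceil|L_i(\uu)|/2\big\rceil\ge d. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor large}]
For $n\ge2s$ we have $U(n,n-s)=4^s$, so the upper bound is a case of Corollary~\ref{cor upper}. For the lower bound, take a $(2s,s)$-code of size $\binom{2s}s$. Any two of its members differ by at least $s$ in some position, where one of them necessarily has a value at most $s$ and the other a value greater than $s$. Add $n-2s$ to all values greater than $s$, and append the values $s+1,\dots,n-s$ in increasing order. The resulting permutations of $[n]$ are at distance at least $s+(n-2s)=n-s$ from each other.
\end{proof}

\section{Concluding remarks}\label{sec concl}

Our results extend to multipermutations. Let $P_\lambda(m,d)$ be the largest size of a $d$-separated set of points of $[m]^{\lambda m}$ in which every value occurs exactly $\lambda$ times; this quantity was studied in \cite{ShT}. The proof of Corollary~\ref{cor upper} gives $P_\lambda(m,d)\le U(m,d)^\lambda=U(\lambda m,\lambda d)$. On the other hand, applying $v\mapsto\lceil v/\lambda\rceil$ to each entry of a $(\lambda m,\lambda d)$-code shows that $P_\lambda(m,d)\ge P(\lambda m,\lambda d)$. By Theorem~\ref{th uniform}, we get $P_\lambda(m,d)=2^{(F(d/m)+o(1))\lambda m}$ whenever $\lambda d\to\infty$.

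For fixed $\delta$, a polynomial factor still separates the bounds in Theorem~\ref{th poly}. When $d$ divides $n$, the upper bound of Theorem~\ref{th old} is the natural candidate for the exact answer.

\begin{Problem}
For which $q$ and $d$ does the equality $P(qd,d)=(qd)!/(d!)^q$ hold?
\end{Problem}

It holds for $q=2$ by Theorem~\ref{th exact}, and for $d=2$ by \cite{BHMS}. We do not know the answer for $q=d=3$. A related question is the exponential growth rate of $P(n,d)/n!$ for a fixed $d\ge3$, which Theorem~\ref{th uniform} determines only up to an error that vanishes as $d$ grows.

At the other end of the range, it was shown in \cite{KLTT} that for each $s$ the number $P(n,n-s)$ does not depend on $n$ once $n$ is large. Corollary~\ref{cor large} places this constant between $\binom{2s}s$ and $4^s$. It would be interesting to know whether it is $O\big(\binom{2s}s\big)$.

\end{document}
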